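\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}

\begin{document}

\title{A short proof of the universality of vector sequences and of
Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'or proved that every long sequence of points in general position in
$\rr^d$ has a subsequence whose Tverberg partitions are precisely the
rainbow ones. He deduced this from his extension of a lemma of Rosenthal to
vector sequences. We give short proofs of both theorems. The first step uses
Ramsey's theorem and an identity for the cross-ratios of five vectors. The
second step looks only at the largest terms of a system of linear equations,
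and it settles rainbow and non-rainbow partitions at the same time.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The subject of this note is the structure that can be found inside any long
sequence of vectors. Following P\'or~\cite{Por}, we call a property
{\sl universal} if, for each $n$, all sufficiently long sequences in general
position have a subsequence of length $n$ with that property. The classical
examples are due to Erd\H os and Szekeres~\cite{ESz}: monotonicity on the
line and convex position in the plane. P\'or found two further universal
properties, and our aim is to prove his theorems in a simpler way. We start
with the definitions.

Write $[n]=\{1,\ldots,n\}$. For a sequence $a=(a_1,\ldots,a_n)$ in $\rr^d$,
let $a_i(s)$ be the $s$th coordinate of $a_i$, and for a matrix $T$ let
$Ta=(Ta_1,\ldots,Ta_n)$. A sequence of {\sl vectors} in $\rr^d$ is in general
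position if any $d$ of its terms are linearly independent. A sequence of
{\sl points} is in general position if any $d+1$ of its terms are affinely
independent.

\begin{definition}
Let $q>1$. A sequence of positive numbers is $q$-increasing if each term after
the first is more than $q$ times the preceding one. A vector sequence $a$ with
positive coordinates is $q$-pseudo-geometric if, for any $s<t$, the sequence
$\bigl(a_i(t)/a_i(s)\bigr)_i$ or its reciprocal is $q$-increasing. It is
called ordered if the first alternative holds for all $s<t$.
\end{definition}

These properties are inherited by subsequences. To verify that a sequence is
ordered and $q$-pseudo-geometric it is enough to consider $t=s+1$.

\begin{theorem}[P\'or {\cite[Theorem 1.3]{Por}}]\label{th:seq}
For $q>1$ and integers $d\ge2$, $n\ge1$ there is $N=N(d,n,q)$ such that the
following holds for every sequence $a$ of $N$ vectors in general position in
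$\rr^d$.
\begin{itemize}
\item[\rm(i)] For some invertible matrix $T$, the sequence $Ta$ has an
ordered $q$-pseudo-geometric subsequence of length $n$.
\item[\rm(ii)] For some invertible lower triangular matrix $L$, the sequence
$La$ has a $q$-pseudo-geometric subsequence of length $n$.
\end{itemize}
\end{theorem}

The planar case goes back to Rosenthal~\cite{Ros}; see also~\cite{BuMa}. Only
part (i) is needed for the next theorem.

Let $d\ge1$, $r\ge2$ and $n=(r-1)(d+1)+1$. A partition of $[n]$ into
{\sl classes} $A_1,\ldots,A_r$ is a {\sl Tverberg partition} of the points
$p_1,\ldots,p_n\in\rr^d$ if the convex hulls of the $r$ sets
$\{p_i:i\in A_c\}$ have a common point. Tverberg's theorem~\cite{Tver} says
that such a partition always exists. To describe the partitions that occur
universally, cover $[n]$ by the {\sl blocks}
\[
B_s=\{(s-1)(r-1)+1,\ldots,s(r-1)+1\},\qquad s\in[d+1].
\]
Each block is an interval of $r$ integers, and $\max B_s=\min B_{s+1}$.

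\begin{definition}
The partition $A_1,\ldots,A_r$ is rainbow if every block contains exactly one
element of every class.
\end{definition}

For $r=2$ this is the partition into odd and even numbers, the familiar Radon
partition of $d+2$ points on the moment curve. Here is the main theorem.

\begin{theorem}[P\'or {\cite[Theorems 1.6 and 1.7]{Por}}]\label{th:tv}
For $d\ge1$ and $m\ge d+2$ there is $N=N(d,m)$ such that every sequence of $N$
points in general position in $\rr^d$ has a subsequence of length $m$ with the
following property. Whenever $r\ge2$ and $p_1,\ldots,p_n$ is a further
subsequence of length $n=(r-1)(d+1)+1$, a partition of $[n]$ into $r$ classes
is a Tverberg partition of $p_1,\ldots,p_n$ if and only if it is rainbow.
\end{theorem}

Bukh, Loh and Nivasch~\cite{BLN} conjectured this and proved it in the plane
and in several other cases. They also showed that the Tverberg partitions of
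the stretched diagonal are the rainbow ones. As they report, this was noticed
independently by B\'ar\'any and P\'or and by Mabillard and Wagner. P\'or
states the theorem under the more restrictive hypothesis of strong general
position. Frick and Jeffs~\cite{FrJe} relaxed it to general position by a
separate argument; in our proof the stronger notion never comes up. For
applications of the theorem see~\cite{FrJe,BFS}.

The only earlier proof of Theorem~\ref{th:tv} that we know of is P\'or's, and
we keep his plan of passing to a pseudo-geometric subsequence first. He
obtains that subsequence by induction on the dimension, using linear forms
that vanish on some initial and some final terms of the sequence as candidates
for one new coordinate. We use forms of the same kind, but take $d$ of them at
once, so that the induction and its estimates are not needed. The reason they
work is Lemma~\ref{l:five}, which resembles the six-point lemma of~\cite{BLN}:
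both compare two overlapping tuples.

The larger saving is in the second step. In~\cite[Sections 4--9]{Por} the
subsequence is refined further to a so-called dominant one, the dominant
monomials of certain determinants of order $r(d+1)$ are located by a recursive
algorithm, and their signs are compared case by case. We replace all of this
by Lemma~\ref{l:heavy}, which applies to every ordered $n^2$-pseudo-geometric
sequence. Its proof records which terms are nearly maximal in each coordinate.
This bookkeeping is borrowed from max-plus convexity; compare the treatment of
Tverberg partitions by Gaubert and Meunier~\cite{GaMe}. The only outside
result we use is Ramsey's theorem.

Section~\ref{sec:prep} contains the lemma on cross-ratios, and
Theorem~\ref{th:seq} is derived from it in Section~\ref{sec:seq}. We study the
linear equations of a partition in Section~\ref{sec:heavy} and deduce
Theorem~\ref{th:tv} in Section~\ref{sec:tv}.

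\section{Preparations for the proof of Theorem~\ref{th:seq}}\label{sec:prep}

Ramsey's theorem~\cite{Ram} states that for all $k,c,M$ there is $N$ such
that, whenever the $k$-element subsets of $[N]$ are colored with $c$ colors,
some $M$-element set has all of its $k$-element subsets of the same color.

Call a sequence in $\rr^d$ {\sl positively oriented} if any $d$ of its terms,
taken in their order, have positive determinant. Let $s\in[d-1]$. Write a
positively oriented sequence of length $d+2$ as
\[
U,\ v_1,v_2,v_3,v_4,\ W,
\]
where $U$ is the list of the first $s-1$ terms and $W$ is the list of the last
$d-1-s$ terms. Put $\langle ij\rangle=\det(U,v_i,v_j,W)$, which is positive
for $i<j$. The {\sl $s$th cross-ratio} of the sequence is
\[
\frac{\langle13\rangle\langle24\rangle}{\langle12\rangle\langle34\rangle}.
\]
Up to a common nonzero factor, the brackets are the $2\times2$ determinants of
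the images of the $v_i$ in the plane $\rr^d/\operatorname{span}(U,W)$. Hence
they satisfy the Pl\"ucker relation
\begin{equation}\label{eq:pl}
\langle ik\rangle\langle j\ell\rangle
=\langle ij\rangle\langle k\ell\rangle+\langle i\ell\rangle\langle jk\rangle .
\end{equation}

\begin{lemma}\label{l:five}
Let $s\in[d-1]$. Every positively oriented sequence of length $d+3$ in $\rr^d$
has a subsequence of length $d+2$ whose $s$th cross-ratio is greater than $2$.
\end{lemma}

\begin{proof}
Write the sequence as $U,v_1,\ldots,v_5,W$, where $U$ has $s-1$ terms, and
define the brackets as above. Let $\rho$ be the $s$th cross-ratio after
deleting $v_5$, and $\rho'$ the one after deleting $v_1$. Three applications
of (\ref{eq:pl}) give the classical pentagon relation
\[
(\rho-1)(\rho'-1)
=\frac{\langle14\rangle\langle23\rangle}{\langle12\rangle\langle34\rangle}
\cdot
\frac{\langle25\rangle\langle34\rangle}{\langle23\rangle\langle45\rangle}
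=\frac{\langle14\rangle\langle25\rangle}{\langle12\rangle\langle45\rangle}
=1+\frac{\langle15\rangle\langle24\rangle}{\langle12\rangle\langle45\rangle}.
\]
So the positive numbers $\rho-1$ and $\rho'-1$ have product greater than $1$,
and one of them is greater than $1$.
\end{proof}

\section{Proof of Theorem~\ref{th:seq}}\label{sec:seq}

\begin{proof}[Proof of part {\rm(i)}]
Fix an integer $k$ with $2^k\ge q$. Color the $d$-tuples of terms of $a$ by
the sign of their determinant and pass to a long monochromatic subsequence. We
may assume that it is positively oriented, since changing the sign of one
coordinate can be absorbed in $T$. Now color each of its $(d+2)$-tuples by the
set of those $s\in[d-1]$ for which the $s$th cross-ratio is greater than $2$.
If $N$ is large enough, there is a monochromatic subsequence
\[
u_1,\ldots,u_d,\quad b_1,\ldots,b_{kn},\quad w_1,\ldots,w_d .
\]
It has at least $d+3$ terms, so by Lemma~\ref{l:five} its color contains every
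$s\in[d-1]$. Thus all of its cross-ratios are greater than $2$.

Define linear forms $x_1,\ldots,x_d$ on $\rr^d$ by
\[
x_s(v)=\det(u_1,\ldots,u_{s-1},\,v,\,w_{s+1},\ldots,w_d).
\]
They are linearly independent, because $x_s(u_t)=0$ for $t<s$ and
$x_s(u_s)>0$. They are positive on every $b_i$. For $s\in[d-1]$, the $s$th
cross-ratio of the tuple $u_1,\ldots,u_s,b_i,b_{i+1},w_{s+1},\ldots,w_d$ is
formed from $(v_1,v_2,v_3,v_4)=(u_s,b_i,b_{i+1},w_{s+1})$, and therefore
\[
2<\frac{\langle13\rangle\langle24\rangle}{\langle12\rangle\langle34\rangle}
=\frac{x_{s+1}(b_{i+1})\,x_s(b_i)}{x_{s+1}(b_i)\,x_s(b_{i+1})}.
\]
This says that $x_{s+1}/x_s$ is $2$-increasing along $b_1,\ldots,b_{kn}$. Hence
it is $q$-increasing along $b_k,b_{2k},\ldots,b_{nk}$, and the matrix $T$ with
rows $x_1,\ldots,x_d$ is as required.
\end{proof}

Part (ii), which is not used later, follows from part (i) by Gaussian
elimination.

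\begin{proof}[Proof of part {\rm(ii)}]
Put $Q=9qd^2$. Part (i) provides a basis $x_1,\ldots,x_d$ of linear forms and a
subsequence $b$ of $a$, as long as we wish, along which every $x_s$ is positive
and $x_t/x_s$ is $Q$-increasing for $s<t$.

Consider a nonzero form $y=\sum_s\gamma_sx_s$. For any two nonzero summands,
the absolute value of their ratio lies in $[1/(2d),2d]$ for at most one term of
$b$, since $Q>4d^2$. Delete these at most $\binom d2$ terms. At each remaining
term, one summand is more than $2d$ times every other in absolute value. For at
least a $1/d$ fraction of these terms it is the same summand $\gamma_sx_s$, and
we keep only those. After dividing $y$ by $\gamma_s$ we have
\begin{equation}\label{eq:close}
\tfrac12\,x_s<y<\tfrac32\,x_s\quad\mbox{along the new sequence }b.
\end{equation}
We call $s$ the pivot of $y$.

We do this for $d$ forms $y_1,\ldots,y_d$ in turn. Suppose that
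$y_1,\ldots,y_{t-1}$ have been chosen, with pivots $\pi(1),\ldots,\pi(t-1)$.
The forms that depend only on the first $t$ coordinates of $\rr^d$ make up a
space of dimension $t$. So it contains some $y_t\ne0$ in whose expansion
$x_{\pi(1)},\ldots,x_{\pi(t-1)}$ have coefficient zero. Shorten $b$ and rescale
$y_t$ as above, and let $\pi(t)$ be the pivot, which differs from the earlier
pivots. If $b$ was long enough in terms of $d$ and $n$, at least $n$ terms
survive all $d$ rounds.

The matrix $L$ with rows $y_1,\ldots,y_d$ is lower triangular. It is invertible
because $x_{\pi(t)}$ occurs in $y_t$ and in none of $y_{t+1},\ldots,y_d$. By
(\ref{eq:close}), each $y_t$ is positive along $b$, and $y_t/y_s$ is within a
factor $3$ of $x_{\pi(t)}/x_{\pi(s)}$. So $y_t/y_s$ is $(Q/9)$-increasing
whenever $\pi(s)<\pi(t)$, and $Q/9\ge q$.
\end{proof}

\section{Tverberg partitions and heavy indices}\label{sec:heavy}

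Let $n=(r-1)(d+1)+1$, let $A_1,\ldots,A_r$ be a partition of $[n]$, and let
$a_1,\ldots,a_n\in\rr^{d+1}$. We consider the system
\begin{equation}\label{eq:sys}
\sum_{i\in A_1}\al_ia_i=\sum_{i\in A_2}\al_ia_i=\cdots=\sum_{i\in A_r}\al_ia_i .
\end{equation}
It consists of $n-1$ homogeneous linear equations in the $n$ unknowns $\al_i$,
so it always has a nonzero solution.

\begin{lemma}\label{l:heavy}
Let $a_1,\ldots,a_n\in\rr^{d+1}$ be ordered and $n^2$-pseudo-geometric, and let
$\al$ be a nonzero solution of {\rm(\ref{eq:sys})}. Suppose that
\begin{equation}\tag{$*$}
\al_i\al_j\ge0\ \mbox{ whenever $i$ and $j$ share both a class and a block.}
\end{equation}
Then the partition is rainbow, and the $\al_i$ are all positive or all
negative.
\end{lemma}

\begin{proof}
For $s\in[d+1]$ let
\[
\mu_s=\max_{i\in[n]}|\al_i|\,a_i(s)>0,\qquad
H_s=\{i\in[n]:|\al_i|\,a_i(s)\ge\mu_s/n\}.
\]
We think of $H_s$ as the set of indices that are {\sl heavy} in coordinate $s$.
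It is not empty.

\medskip
{\bf Step 1.} {\sl For $s\in[d]$ we have $\max H_s\le\min H_{s+1}$.}

Let $j\in H_s$ and $i\in H_{s+1}$. Then $\al_i,\al_j\ne0$ and
\[
\frac{a_j(s+1)}{a_j(s)}\le\frac{\mu_{s+1}}{\mu_s/n}
=n^2\cdot\frac{\mu_{s+1}/n}{\mu_s}\le n^2\cdot\frac{a_i(s+1)}{a_i(s)}.
\]
As the ratio of these two coordinates is $n^2$-increasing, $j>i$ is impossible.

\medskip
{\bf Step 2.} {\sl If $H_s\subseteq B_s$, then $H_s=B_s$, this block contains
exactly one element of each class, and the $\al_i$ with $i\in B_s$ are nonzero
and have the same sign.}

Let the maximum $\mu_s$ be attained at $k$. Renumbering the classes and
replacing $\al$ by $-\al$ if necessary, assume that $k\in A_1$ and $\al_k>0$.
Since $k\in H_s\subseteq B_s$, condition $(*)$ gives $\al_i\ge0$ for all
$i\in A_1\cap H_s$. Hence $\al_ia_i(s)>-\mu_s/n$ for all $i\in A_1$. For every
$c\ne1$ we get from (\ref{eq:sys}) that
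\[
\sum_{i\in A_c}\al_ia_i(s)=\sum_{i\in A_1}\al_ia_i(s)
\ge\mu_s-(|A_1|-1)\frac{\mu_s}{n}>|A_c|\,\frac{\mu_s}{n},
\]
because $|A_1|+|A_c|\le n$. So every class contains an index $i$ with
$\al_ia_i(s)>\mu_s/n$; in $A_1$ we take $k$. These $r$ indices belong to $H_s$,
so they fill up the $r$-element set $B_s$.

\medskip
{\bf Step 3.} {\sl For every $s$ we have $H_s\subseteq B_s$.}

We show by induction that $\min H_s\ge\min B_s$. This is clear for $s=1$. If it
holds for some $s\le d$, then $\max H_s\ge\max B_s$, since by Step 2 the set
$H_s$ is not a proper subset of $B_s$. Step 1 now gives
\[
\min H_{s+1}\ge\max H_s\ge\max B_s=\min B_{s+1}.
\]
The mirror image of this argument, starting from $s=d+1$, shows that
$\max H_s\le\max B_s$ for every $s$.

\medskip
Thus Step 2 applies to every block. The partition is therefore rainbow, and
$\al$ has a constant nonzero sign on each block. The blocks cover $[n]$ and
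consecutive blocks overlap, so this sign is the same on all of $[n]$.
\end{proof}

\section{Proof of Theorem~\ref{th:tv}}\label{sec:tv}

Replace each point $p$ of the given sequence by the vector
$(1,p)\in\rr^{d+1}$. These vectors are in general position. If $N$ is large
enough, Theorem~\ref{th:seq}(i) gives an invertible matrix $T$ and a
subsequence of length $m$ that $T$ maps to an ordered $m^2$-pseudo-geometric
sequence. We show that this subsequence has the required property.

Take $n=(r-1)(d+1)+1$ of its points $p_1,\ldots,p_n$, in their order, and a
partition $A_1,\ldots,A_r$ of $[n]$. Put $a_i=T(1,p_i)$. As $n\le m$, the
sequence $a_1,\ldots,a_n$ is ordered and $n^2$-pseudo-geometric. Since $T$ is
invertible, (\ref{eq:sys}) says that neither $\sum_{i\in A_c}\al_i$ nor
$\sum_{i\in A_c}\al_ip_i$ depends on $c$. Consequently the partition is a
Tverberg partition if and only if (\ref{eq:sys}) has a nonzero solution with
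all $\al_i\ge0$: divide such a solution by the common value of
$\sum_{i\in A_c}\al_i$ to obtain convex combinations.

Suppose that the partition is a Tverberg partition. A nonnegative solution
satisfies $(*)$, so the partition is rainbow by Lemma~\ref{l:heavy}.

Suppose that the partition is rainbow, and take any nonzero solution $\al$ of
(\ref{eq:sys}). No two distinct indices share both a class and a block, so
$(*)$ holds again. By Lemma~\ref{l:heavy}, either $\al$ or $-\al$ is positive,
and the partition is a Tverberg partition. \qed

\end{document}
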